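\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf R}
\newcommand{\ee}{\mathbf e}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\rmax}{r_{\max}}
\newcommand{\rmin}{r_{\min}}

\title{Wide Annuloids and Translating Catenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffman, Mart\'in and White constructed annular translators, called annuloids, of every inner width $b\ge\pi/2$ and every necksize $R>0$. They conjectured that, as $b\to\infty$, these surfaces converge to the rotationally symmetric translating annulus of necksize $R$. We prove the conjecture for every $R$ along their connected families, and for all of their examples when $R$ lies outside a compact subset of $(0,\infty)$. We also show, with no finite-type hypothesis, that every annuloid has inner width at least $\pi/2$.
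\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A surface $M\subset\RR^3$ is a {\bf translator} if its mean curvature vector is $-\ee_3^\perp$, so that $M-t\ee_3$ moves by mean curvature. Up to vertical translation, the complete translators that are rotationally symmetric about the $z$-axis $Z$ are the bowl soliton and the {\bf translating catenoids} $C_R$ \cite{CSS}. Here $C_R$ is the annulus whose neck is the circle of radius $R$ in $\{z=0\}$.

Hoffman, Mart\'in and White \cite{HMW} found translating annuli that are not surfaces of revolution. We call a surface {\bf symmetric} if it is invariant under reflection in $\{x=0\}$ and in $\{y=0\}$. An {\bf annuloid} is a symmetric, properly embedded translating annulus $M$ without boundary such that
\begin{enumerate}
\item $M$ misses $Z$, and $|y|$ is bounded on $M$;
\item as $t\to\infty$, $M-t\ee_3$ tends to the empty set, and $M+t\ee_3$ tends smoothly to four planes $\{y=\pm b\}$, $\{y=\pm B\}$ with $0\le b\le B$.
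\end{enumerate}
Its {\bf inner width} $b(M)$ is $b$, and its {\bf necksize} $x(M)$ is the distance from $Z$ to $M\cap\{y=0\}$.

The main theorem of \cite{HMW} gives an annuloid of each inner width $b\ge\pi/2$ and each necksize. The examples form a space $\Aa$, normalized by $(x(M),0,0)\in M$. The set $\Aa(b)$ of examples of inner width $b$ contains a closed, connected family $\Ff(b)$ in which every necksize occurs. At the two ends of the range of $b$, less is known. Inner widths below $\pi/2$ are excluded in \cite{HMW} only for annuloids of finite type, and the behavior as $b\to\infty$ is left as Conjecture~1.5: \emph{if $M_n\in\Aa$, $x(M_n)=R$ and $b(M_n)\to\infty$, then $M_n\to C_R$.}

In this paper, we prove

\begin{theorem}\label{main}
Let $R>0$. An annuloid with inner width $b$ and necksize $R$ exists if and only if $b\ge\pi/2$. Furthermore, for any choice of $M_b\in\Ff(b)$ with necksize $R$, the surfaces $M_b$ converge smoothly to $C_R$ as $b\to\infty$.
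\end{theorem}

The convergence is a special case of the following theorem.

\begin{theorem}\label{limits}
There are constants $0<R_0\le R_1<\infty$ with the following property. Suppose that $M_n\in\Aa$, $b(M_n)\to\infty$ and $x(M_n)\to R\in(0,\infty)$.
\begin{enumerate}[\upshape(1)]
\item A subsequence converges smoothly, with multiplicity one, to an annulus of necksize $R$ whose ends are asymptotic to vertical translates of the bowl soliton.
\item If the connected component of $\Aa(b(M_n))$ containing $M_n$ is noncompact for each $n$, then $M_n\to C_R$.
\item If $R\notin[R_0,R_1]$, then $M_n\to C_R$.
\end{enumerate}
\end{theorem}

We do not prove the full conjecture. The one remaining case is that of annuloids in \emph{compact} components of $\Aa(b)$ with necksize near $[R_0,R_1]$. We do not know whether such components exist, and our constants are not effective.

\subsection*{Rotational symmetry}
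The method of moving planes characterizes the minimal catenoid \cite{Sch} and the bowl soliton \cite{MSS}; for the bowl, see also \cite{Has,Her}. It does not apply directly here, because the upper half of $C_R$ first rises and then falls. The recent classification in \cite{GMM2} concerns translators in slabs with entropy below $3$, whereas annuloids have entropy $4$. We use instead the following theorem. Here $\nu$ is the unit normal, $(r,\theta,z)$ are cylindrical coordinates, and cylindrical ends are as in Definition~\ref{cyl}.

\begin{theorem}\label{rigidity}
There is an $\eps>0$ with the following property. Let $M$ be a symmetric, properly embedded translator without boundary that misses $Z$ and is the union of a compact set and finitely many cylindrical ends. If $|\nu\cdot\ee_\theta|\le\eps$ everywhere, then $M$ is a surface of revolution.
\end{theorem}

It is essential that $\eps$ does not depend on the necksize. The proof combines an integral identity with Wirtinger's inequality, which was applied to minimal annuli by Osserman and Schiffer \cite{OS}. Adding exact terms to absorb a cubic error is in the spirit of \cite{BE}. We also use Haslhofer's comparison of the rotational and vertical Jacobi fields \cite{Has}.

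\section{Properties of Annuloids}\label{facts}

In this section, we fix notation and recall what we need from \cite{HMW}. Numbering refers to the version of July 2024.

Write $\nu=(\nu_1,\nu_2,\nu_3)$ and $\Delta_f=\Delta-\nabla z\cdot\nabla$. On a translator,
\[
\Delta_fx=\Delta_fy=0,\qquad \Delta_fz=-1,\qquad \Delta z=-\nu_3^2 .
\]
The functions $\nu_3$ and $J:=x\nu_2-y\nu_1=r\,\nu\cdot\ee_\theta$ are in the kernel of $L:=\Delta_f+|A|^2$. The {\bf waist} is the set where $\nu_3=0$. The bowl soliton is $z=h(r)$, where $h(0)=0$ and $h'(r)/r\to-1$. The $\Delta$-wing $f_b:\RR\times(-b,b)\to\RR$ is concave and tends to the bowl as $b\to\infty$.

Each surface in $\Aa$ is a smooth limit of surfaces in a class $\Rr$, in which we include vertical translates. A surface in $\Rr$ is a compact, symmetric, embedded translating annulus that misses $Z$. It is bounded by two nested rectangles in a horizontal plane, which we call its {\bf base}. The inner rectangle bounds $[-a,a]\times[-b,b]$. To obtain $\Aa$ one lets $a\to\infty$, and then $b$ tends to the inner width. The normal $\nu$ points out of the enclosed region. The class $\Rr$ is invariant under interchanging $x$ and $y$.

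For $M$ in $\Rr$ or $\Aa$, let $\ell(M)$ be the infimum of the lengths of homotopically nontrivial closed curves. These are the closed curves that wind around $Z$ \cite[Lemma~3.5]{HMW}, so $\ell(M)\ge4x(M)$. Also, an intrinsic ball of radius less than $\ell(M)/2$ contains no such curve.

\begin{enumerate}[\bf(A)]
\item \cite[Theorems~3.4, 6.4, 6.6, Remark~7.9]{HMW}. Surfaces in $\Rr$, and their smooth limits, have uniformly bounded area ratios and satisfy
\[
|A|\min\{1,\ell(M)/2,\operatorname{dist}_M(\cdot,\partial M)\}\le c.
\]
Limits of their translates with bounded curvature are of finite type, in the sense of \cite[\S5]{HMW}. Surfaces in $\Aa$ have entropy $4$ (see \cite{GMM1}).

\item \cite[Corollary~6.7, Theorem~11.2]{HMW}. On the nonplanar part of a smooth limit of translates of surfaces in $\Rr$, $\nu$ takes each horizontal value at most once, and the Gauss curvature is negative where it does. On the waist of a surface in $\Rr$, we have $p\cdot\nu(p)\le0$.

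\item \cite[Theorems~8.2, 9.1]{HMW}. For $M\in\Rr$, the set $\Gamma_1=M\cap\{y=0,x>0\}$ is an arc, which we orient from the inner rectangle to the outer one. Along its {\bf lower branch}, $x$ decreases to $x(M)$, reaching a point of height $z_1$. Along its {\bf upper branch}, $x$ increases. If $b\ge\pi/2$, the lower branch is a graph $z=\phi(x)$ with $\phi'(x)\le\partial_xf_b(x,0)$. If also $x(M)$ is bounded and $a\to\infty$, then the height of $z_1$ above the base tends to $\infty$ \cite[proof of Theorem~7.3]{HMW}.

\item \cite[Theorems~10.3, 10.9, 11.4, Corollary~10.4]{HMW}. For $t\ge x(M)+\pi$, the slice $M\cap\{x=t\}$ consists of at most two nested {\bf arches}, each of the form $y=\pm g(t,z)$. The inner arch has its top on the lower branch of $\Gamma_1$ and its feet on the inner rectangle. The outer arch has its top on the upper branch and its feet on the outer rectangle. Where $y>0$, we have $\nu_2<0$ on the inner arch and $\nu_2>0$ on the outer one. The function $g$ decreases in $t$ for the inner arches, and in $z$ for the outer ones.

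\item \cite[Theorem~5.6, Corollary~A.3]{HMW}. Let $M$ be a nonempty complete translator on which $|y|$ is bounded. Then $x$ takes every value on $M$. If $M$ has finite type and $\nu$ is never $\pm\ee_1$, then each component is a plane, a $\Delta$-wing, or a grim reaper surface.
\end{enumerate}

Facts (C) and (D) also hold with $x,b$ and $y,a$ interchanged. We write $\Gamma_2$, $y(M)$, $z_2$ for the counterparts of $\Gamma_1$, $x(M)$, $z_1$. Note that $\nu_i<0$ wherever $\Gamma_i$ is rising.

\section{A Bound on the Length of the Neck}

A priori, the neck of a wide annuloid could be a long, thin slit in the $y$-direction. In this section, we rule that out.

\begin{proposition}\label{neck}
For every $R$ there is a $\Lambda$ such that if $M\in\Aa$, $x(M)\le R$ and $b(M)\ge\Lambda$, then $\ell(M)\le\Lambda$.
\end{proposition}

\begin{proof}
It suffices to prove this for $M\in\Rr$ with $a,b\ge\Lambda$. Indeed, a nontrivial curve of length at most $\Lambda$ meets $\Gamma_1\cap\{x\le\Lambda\}$. When surfaces in $\Rr$ converge to a surface in $\Aa$, these arcs converge to a compact arc \cite[Theorem~8.1]{HMW}, so the curves pass to the limit.

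Thus suppose that $M=M_n\in\Rr$, $x(M)\le R$, and $a,b,\ell\to\infty$. By (A), the curvatures are bounded away from the base. Let $Y=y(M)$, and let $z_*$ be the greatest height on $\Gamma_2\cap\{y\le Y+\pi\}$.

\smallskip\noindent{\bf Step 1.} \emph{If $\sigma=4(Y+\pi)/\pi$, then}
\begin{equation}\label{lobe}
z_1\le z_*+\sigma^2+\sigma\,x(M).
\end{equation}
By (D), the boundary of $M'=M\cap\{x\ge0,\ |y|\le Y+\pi,\ z\ge z_*\}$ lies in $\{z=z_*\}$. The graph of $u=\sigma^2\log\cos(y/\sigma)+x\sqrt{\sigma^2-1}$ is a translator, and $u\ge-\sigma^2$ on $M'$. By the maximum principle, $z-u\le z_*+\sigma^2$ on $M'$. This gives \eqref{lobe}.

\smallskip\noindent{\bf Step 2.} \emph{For every $w$ there is an $\eps>0$ with the following property. Suppose that a subarc of $\Gamma_2$ rises from $(0,y_0,\zeta)$ to height $\zeta+1$, that the variation of $y$ along it is at most $\eps$, and that $\zeta$ is at least $1/\eps$ above the base. Then $M\cap\{z=\zeta\}$ contains a graph over $|x|\le w$ on which $|y-y_0|<1$ and $\nu_2<0$.}

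For as $\eps\to0$, the translated subarcs converge to a vertical segment along which $\nu=-\ee_2$. By (B), the limit sheet containing it is a plane. This proves the assertion.

The graph lies in $\{y>0\}$, since $\nu_2=0$ on $\{y=0\}$. Thus its part in $\{x\ge x(M)+\pi\}$ lies on inner arches. Hence, if $w>R+\pi$,
\begin{equation}\label{good}
\zeta\le z_1,\quad\text{and $M\cap\{z=\zeta\}$ misses $\{R+\pi\le|x|\le w,\ |y|<Y-1\}$.}
\end{equation}

\smallskip\noindent{\bf Step 3.} \emph{$Y$ is bounded.} Suppose that $Y\to\infty$, and fix a large $w$, to be chosen below. By (C), $|dy/dz|\to0$ uniformly on the lower branch of $\Gamma_2$. On the upper branch, the variation of $y$ up to height $z_*$ is at most $\pi$. So by Step~2, for large $n$, every interval of length $Y^2$ that lies below $z_*$ and at least $Y^2$ above the base contains a height satisfying \eqref{good}.

Call $\zeta$ {\bf clear} if $M\cap\{z=\zeta\}$ misses $\{|x|\le w,\ |y|\le Y/2\}$. The height of the base is clear. Fix a smooth $k:[0,\infty)\to[\frac12,\frac34]$ with $k(0)=\frac12$ and $k=\frac34$ on $[1,\infty)$. Given a clear $\zeta$, put
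\[
s=(z-\zeta)/Y^2,\qquad \varphi=k(s)^2-y^2/Y^2,\qquad \Psi=we^{-\mu s}\varphi_+^2 .
\]
We claim that, for a suitable absolute constant $\mu$ and for large $n$,
\begin{equation}\label{harnack}
x\ge\Psi\quad\text{on }M\cap\{x\ge0,\ z\ge\zeta\}.
\end{equation}
This holds on the boundary, because $\zeta$ is clear and $|y|\ge Y$ on $M\cap\{x=0\}$. At a negative minimum of $x-\Psi$, we have $\varphi>0$ and $\Delta_f\Psi\le0$. Also $|\nu_2|\le|\Psi_y|\to0$ there, so $|\nabla y|\ge\frac12$. For $Y\ge\mu$, direct computation gives
\[
w^{-1}Y^2e^{\mu s}\Delta_f\Psi\ge\mu\varphi^2+2Y^2|\nabla\varphi|^2-C\varphi
\]
with an absolute constant $C$. If $\varphi\le\frac18$, then $y^2\ge Y^2/8$, and so $Y|\nabla\varphi|\ge\frac14$. Thus the right side is positive when $\varphi$ is below an absolute constant, and it is positive for all other $\varphi$ if $\mu$ is large. This contradiction proves \eqref{harnack}.

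Choose $w$ with $we^{-4\mu}/16>R+\pi$. By \eqref{harnack}, $|x|>R+\pi$ at the points of $M$ with $1\le s\le2$ and $|y|\le Y/2$. So any height with $1\le s\le2$ that satisfies \eqref{good} is again clear. Starting at the base and iterating, we reach a clear height $\zeta$ with $z_*-2Y^2\le\zeta\le z_1$. By \eqref{lobe}, $z_1\le\zeta+4Y^2$ for large $n$. Now \eqref{harnack}, applied at $(x(M),0,z_1)$, gives $x(M)>R+\pi$, a contradiction.

\smallskip\noindent{\bf Step 4.} Enlarging $R$, we now have $x(M),y(M)\le R$. Interchanging $x$ and $y$ if necessary, and translating, we may assume that $z_2\le z_1=0$.

The upper branch of $\Gamma_1$ has uniformly bounded height over each bounded $x$-interval. Otherwise \eqref{good}, with $x$ and $y$ interchanged, would hold for some $\zeta>0$, giving $\zeta\le z_2$.

By \eqref{lobe}, $\Gamma_2$ contains points $p_n$ that stay bounded. Let $\Sigma$ be the component of a subsequential limit of the $M_n$ that contains $\lim p_n$. We claim that $p_n$ is joined to $\{y=0\}$ by a path in $M_n$ of bounded length. If $|x|$ is bounded on $\Sigma$, then $y$ changes sign on $\Sigma$ by (E), and the claim follows. If not, a path of bounded length leads from $p_n$ to an arch. From an outer arch, follow the arch to its top. From an inner arch, move horizontally, increasing $x$, to the lower branch of $\Gamma_1$. These paths are monotone by (D), and their endpoints are bounded by the preceding paragraph and by (C). This proves the claim.

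Reflecting a subpath that crosses one quadrant, we get a curve of bounded length that winds around $Z$. This contradicts $\ell\to\infty$.
\end{proof}

\section{The Space $\Bb$ of Limits}

\begin{definition}\label{cyl}
A {\bf cylindrical end} is a surface $\{r=\varrho(\theta,z),\ z\le z_0\}$ such that, as $\lambda\to\infty$, the functions $\lambda^{-1}\varrho(\theta,\lambda^2z)$ converge to $\sqrt{-2z}$ smoothly on compact subsets of $\mathbf S^1\times(-\infty,0)$.
\end{definition}

We will use blow-downs, that is, limits as $\lambda_i\to\infty$ of the flows $\lambda_i^{-1}(M-\lambda_i^2t\,\ee_3)$, $t<0$. Let $M$ be a properly embedded translator with finite genus and finite entropy. By \cite{Hui} and Ilmanen's regularity theorem \cite{Ilm}, a blow-down is self-shrinking, and its support is a smooth embedded shrinker $S$. (See \cite[\S2]{MOP} for the use of that theorem at $t=-\infty$.) Since $S$ is invariant under vertical translation, it is a vertical plane or the round cylinder about $Z$ \cite{AL}.

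\begin{lemma}\label{visible}
Let $E\subset M$ be an unbounded closed region with compact boundary. Along a subsequence, $E$ blows down to $S$ with a positive integer multiplicity $m(E)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a smooth function on $M$ that equals $1_E$ outside a compact set, and let $G_{p,\tau}(X)=(4\pi\tau)^{-1}e^{-|X+\tau\ee_3-p|^2/4\tau}$. By Huisken's formula,
\[
\frac{d}{d\tau}\int_M\eta\,G_{p,\tau}\ge\int_MG_{p,\tau}\,\Delta_f\eta .
\]
Now $\int_0^\infty G_{p,\tau}(X)\,d\tau=\frac1{2\pi}e^{(p-X)\cdot\ee_3/2}K_0(|X-p|/2)\le C|X-p|^{-1/2}$. Hence $\Theta=\lim_{\tau\to\infty}\int\eta\,G_{p,\tau}$ exists, and $\Theta\ge1-C|p|^{-1/2}$ for distant $p\in E$. By the area bounds, $\Theta$ does not depend on $p$. So $\Theta\ge1$.

The boundary of $E$ goes to infinity in the rescaled flows. Thus the blow-down of $E$ is an integral Brakke flow with constant Gaussian area $\Theta$. It is therefore self-shrinking. It is supported in $S$, and the lemma follows from the constancy theorem.
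\end{proof}

\begin{proposition}\label{structure}
Suppose that $M_n\in\Aa$, that $b(M_n)\to\infty$, and that $\ell(M_n)$ is bounded above and away from $0$. Then a subsequence converges smoothly, with multiplicity one, to a symmetric annulus $M$ that misses $Z$ and has two cylindrical ends. Its waist is a closed curve on which $p\cdot\nu\le0$, and $\nu$ maps the waist diffeomorphically onto the equator. Furthermore, $x(M_n)\to x(M)$ and $\ell(M_n)\to\ell(M)$.
\end{proposition}

\begin{proof}
Translate $M_n$ vertically so that a nearly shortest nontrivial curve lies in a fixed ball. By (A), a subsequence converges smoothly, perhaps with multiplicity, to a properly embedded translator $M$ of genus zero. Its entropy, counting multiplicity, is at most $4$.

The limit curve contains, for each vertical coordinate plane, a point where $M$ meets that plane orthogonally. So neither plane is a component of $M$. If $M$ met $Z$, its tangent plane there would be a coordinate plane, by symmetry. It cannot be horizontal, since the $M_n$ miss $Z$. It cannot be vertical, since by symmetry and embeddedness it would then be contained in $M$. Thus $M$ misses $Z$, and some component $\Sigma$ contains a simple closed curve $\gamma$ that winds around $Z$.

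By a diagonal argument, $M$ is also a limit of surfaces $\tilde M_n\in\Rr$ with $a,b\to\infty$. The sheets of $\tilde M_n$ over a compact subset of $\Sigma$ are ordered graphs; we fix one of them. The lift of $\gamma$ separates $\tilde M_n$, so $\gamma$ divides $\Sigma$ into two regions $E_1$ and $E_2$. Both are unbounded, since $\gamma$ winds around $Z$. We may assume that $E_1$ lifts to the side containing the inner rectangle.

Let $\gamma$ lie in the open ball of radius $\rho$ about $0$. The lifted curve meets $\Gamma_1$, so $\phi(\rho)\le\rho$. Where $x>\rho+\pi$, the lift of $E_1$ lies on inner arches. By (C) and (D),
\[
z\le\rho+h(|x|)-h(\rho)\quad\text{on }E_1\cap\{|x|>\rho+\pi\}.
\]
The same holds with $y$ in place of $x$. Hence every blow-down of $E_1$ has bounded horizontal sections, and so $S$ is the cylinder by Lemma~\ref{visible}.

The cylinder has Gaussian area $\sqrt{2\pi/e}>4/3$, so the total multiplicity is at most $2$. By Lemma~\ref{visible}, $m(E_1)=m(E_2)=1$, $M=\Sigma$, and $M_n\to M$ with multiplicity one. By local regularity \cite{Whi}, the rescaled flows of each $E_i$ converge smoothly to the shrinking cylinder. Thus $E_i$ contains a cylindrical end. The rest of $M$ has empty blow-down, so it is compact by Lemma~\ref{visible}. Hence $M$ is an annulus.

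Far out on a cylindrical end, $\nu_3\ne0$. So the waist is compact, and it contains the points nearest to $Z$. By (B), it is a single closed curve with the stated properties. The point of $M$ where $\nu=-\ee_1$ is the limit of the corresponding points of the $M_n$, which before translation were the points $(x(M_n),0,0)$. So the translations were bounded and can be omitted, and $x(M_n)\to x(M)$. Finally, $\ell(M_n)\to\ell(M)$, since nontrivial curves in $M$ lift to $M_n$.
\end{proof}

\begin{definition}
We let $\Bb$ be the space of all limits in Proposition~\ref{structure}. For $M\in\Bb$, we let $\rmin$ and $\rmax$ be the least and greatest values of $r$ on the waist.
\end{definition}

Note that $r\ge\rmin$ on all of $M$. By a diagonal argument, every sequence in $\Bb$ with $\ell$ bounded above and away from $0$ has a subsequence that converges in $\Bb$.

\section{A Rigidity Theorem}

In this section, we prove Theorem~\ref{rigidity}. We first show that $J$ decays rapidly.

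\begin{lemma}\label{decay}
On a cylindrical end of a symmetric translator, $|J|+|\nabla J|\le Ce^z$. In particular, $J/\nu_3\to0$.
\end{lemma}

\begin{proof}
Let $\tau=-z$. By Definition~\ref{cyl}, $J=o(\sqrt\tau)$. Each of $\nu_3^2$, $|A|^2$ and $|\nabla\theta|^2$ is $(1+o(1))/2\tau$, while $\Delta\theta$ and $\nabla z\cdot\nabla\theta$ are $o(1/\tau)$. The function $\xi=\cos(\sqrt3(\theta-\pi/4))$ is positive on the quadrant $0\le\theta\le\pi/2$. There
\[
L(\sqrt\tau\,\xi)=\frac{-1+o(1)}{2\tau}\sqrt\tau\,\xi,\qquad
L(e^z\xi)=\frac{-3+o(1)}{2\tau}e^z\xi,
\]
where we used $L(e^zg)=e^z(\Delta g+\nabla z\cdot\nabla g+(|A|^2-\nu_3^2)g)$.

Fix $\tau_0$ beyond which both expressions are negative, and choose $C$ so that $|J|\le Ce^z\xi$ where $\tau=\tau_0$. For $\delta>0$, the quotient $J/(Ce^z\xi+\delta\sqrt\tau\,\xi)$ vanishes on the sides of the quadrant and tends to $0$ at infinity. By the maximum principle, its absolute value is at most $1$. Let $\delta\to0$. The gradient bound follows from interior estimates.
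\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Write $\nu=\cos\psi\,\mathbf n+\sin\psi\,\ee_\theta$ with $|\psi|<\pi/2$, where $\mathbf n=\cos\alpha\,\ee_r+\sin\alpha\,\ee_3$. Let $v=\tan\psi$. We must show that $v\equiv0$. The vectors
\[
\mathbf t=\sin\alpha\,\ee_r-\cos\alpha\,\ee_3,\qquad \mathbf T=\cos\psi\,\ee_\theta-\sin\psi\,\mathbf n
\]
form an orthonormal tangent frame. The vector fields $U=r\mathbf T/\cos\psi$ and $V=r\mathbf t$ satisfy
\begin{align*}
U\theta&=1,&Ur&=-rv\cos\alpha,&Uz&=-rv\sin\alpha,\\
V\theta&=0,&Vr&=r\sin\alpha,&Vz&=-r\cos\alpha.
\end{align*}
Differentiating $\nu$ gives
\[
d\nu=(d\psi+\cos\alpha\,d\theta)\,\mathbf T-(\cos\psi\,d\alpha+\sin\psi\sin\alpha\,d\theta)\,\mathbf t .
\]
Since $d\nu$ is self-adjoint and has trace $\nu_3=\cos\psi\sin\alpha$,
\begin{equation}\label{system}
U\alpha=-Vv-v\sin\alpha,\qquad V\alpha=U\psi+\cos\alpha-r\sin\alpha .
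\end{equation}
Put $W=r^2e^{-z}$, so that
\[
UW=Wv(r\sin\alpha-2\cos\alpha),\qquad VW=W(r\cos\alpha+2\sin\alpha).
\]
We will work with the quantities
\[
v'=Uv,\qquad D=V(Wv)/W,\qquad P=rv^2,\qquad N=v^2+v'^2+D^2+P^2 .
\]

The field $(\cos^2\psi)U$ is the tangential part of $r\ee_\theta$, which is a Killing field of the translator metric. Hence $U$ preserves the measure $d\mu=\cos^2\psi\,e^{-z}dA$. If $\Omega$ is the area form with $\Omega(U,V)=1$, then $W\Omega=d\mu/\cos\psi$. By Lemma~\ref{decay}, all the integrals below converge, and Stokes' theorem produces no terms at infinity.

The flow of $U$ is complete, because $Ur$ and $Uz$ are bounded. Along each trajectory, $\theta$ is the time parameter, and by symmetry $v=0$ whenever $\theta$ is a multiple of $\pi/2$. Wirtinger's inequality on the trajectories gives
\begin{equation}\label{wirt}
\int v^2\,d\mu\le\frac14\int v'^2\,d\mu .
\end{equation}

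We now derive three identities. We write $\approx0$ for a quantity bounded by $C\eps\int N\,d\mu$, where $C$ is an absolute constant. Since $v=O(\eps)$, terms such as $v^2v'$, $vPD$, $v^2P$ and $v^2Pv'$ are negligible in this sense. So is the effect of replacing $\cos\psi$ by $1$.

First, let $\omega=d\alpha+dr+dz/r$. By \eqref{system},
\[
\omega(U)=-D,\qquad \omega(V)=U\psi=v'\cos^2\psi,\qquad d\omega(U,V)=-v .
\]
Consequently,
\[
d(Wv\,\omega)=\big[(v'+P\sin\alpha-2v^2\cos\alpha)\,v'\cos^2\psi+D^2-v^2\big]\,W\Omega,
\]
and so
\begin{equation}\label{one}
\int(v'^2+D^2-v^2+v'P\sin\alpha)\,d\mu\approx0 .
\end{equation}
Next, let $F(\alpha)$ and $G(\alpha)$ be fixed trigonometric polynomials. We have $\int U(rv^3F)\,d\mu=0$ and $U\alpha=-D+v\sin\alpha+rv\cos\alpha$. Thus
\begin{equation}\label{two}
\int(3Fv'P+F_\alpha\cos\alpha\,P^2)\,d\mu\approx0 .
\end{equation}
Finally, $\int V(Wrv^4G)\,\Omega=\pm\int d(Wrv^4G\,d\theta)=0$. Using \eqref{system} and $Vv=D-v(r\cos\alpha+2\sin\alpha)$, we get
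\begin{equation}\label{three}
-\int(3G\cos\alpha+G_\alpha\sin\alpha)P^2\,d\mu\approx0 .
\end{equation}

Choose
\[
F=-\tfrac13\sin\alpha-\tfrac14\sin3\alpha,\qquad
G=-\tfrac{13}{48}\cos\alpha-\tfrac{15}{128}\cos3\alpha+\tfrac3{128}\cos5\alpha .
\]
Then $\sin\alpha+3F=-\frac34\sin3\alpha$, and
\begin{align*}
F_\alpha\cos\alpha&=-\tfrac16-\tfrac{13}{24}\cos2\alpha-\tfrac38\cos4\alpha,\\
3G\cos\alpha+G_\alpha\sin\alpha&=-\tfrac{13}{48}-\tfrac{13}{24}\cos2\alpha-\tfrac38\cos4\alpha+\tfrac3{32}\cos6\alpha .
\end{align*}
The difference of these two expressions is $\frac1{96}+\frac3{16}\sin^23\alpha$. So the sum of \eqref{one}, \eqref{two} and \eqref{three} is
\[
\int\big(\tfrac14v'^2-v^2\big)\,d\mu+\int\Big(\tfrac34\big(v'-\tfrac12P\sin3\alpha\big)^2+D^2+\tfrac1{96}P^2\Big)\,d\mu\approx0 .
\]
By \eqref{wirt}, the first integral is nonnegative, and the second is at least $c\int N\,d\mu$ for an absolute $c>0$. If $\eps$ is small, it follows that $N\equiv0$.
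\end{proof}

\section{Large Necks}

In this section, we trap each $M\in\Bb$ between two bowl solitons. We deduce that Theorem~\ref{rigidity} applies when the neck is large.

Let $z=h_\rho^\pm(r)$, $r\ge\rho$, be the upper and lower halves of $C_\rho$.

\begin{lemma}\label{ode}
As $r\to\infty$, $h^\pm_\rho-h$ tends to a limit $d^\pm_\rho$, locally uniformly in $\rho$. Furthermore, $d^+_\rho-d^-_\rho\le\pi\rho+23$.
\end{lemma}

\begin{proof}
The slopes $p^\pm=(h_\rho^\pm)'$ solve $(\arctan p)'=-1-p/r$, as does $h'$, and $p^-<h'<p^+$. As long as $p^+\ge-r/2$, we have $(\arctan p^+)'\le-\frac12$. Once $p^+\le-r/2$, it remains so. Hence $p^+\le-r/2$ for $r\ge\rho+2\pi$.

Let $\delta=\arctan p^+-\arctan p^-$. Then $\delta(\rho)=\pi$ and $\delta'=-(p^+-p^-)/r$. For $r\ge\rho+2\pi$, we have $p^+-p^-\ge(1+r^2/4)\delta\ge r\delta$, so $\delta'\le-\delta$. This exponential decay gives the convergence, and
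\[
d^+_\rho-d^-_\rho=-\int_\rho^\infty r\delta'\,dr=\pi\rho+\int_\rho^\infty\delta\,dr\le\pi\rho+2\pi^2+\pi.\qedhere
\]
\end{proof}

\begin{proposition}\label{trap}
If $M\in\Bb$, then $z-h(r)$ tends to constants $c^-\le c^+$ on the two ends of $M$. Furthermore, $c^-\le z-h(r)\le c^+$ on $M$, and $c^+-c^-\le\pi\rmax+23$.
\end{proposition}

\begin{proof}
Vertical projection makes $M\cap\{r>\rmax\}$ a two-sheeted cover of its image, so it consists of two graphs $u^-<u^+$. Let $u$ be either one. By Lemma~\ref{decay}, $|\partial_\theta u|=|J/\nu_3|\to0$ at infinity.

Let $\rho>\rmax$. The functions $h^\pm_\rho$ have slope $\pm\infty$ at $r=\rho$. By the maximum principle, on $\{\rho\le r\le T\}$ the minimum of $u-h_\rho^+$ and the maximum of $u-h_\rho^-$ are attained on $\{r=T\}$. The first decreases with $T$, and the second increases. By Lemma~\ref{ode}, it follows that $u^\pm-h$ has a finite limit $c^\pm$, and that
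\begin{equation}\label{compare}
u^+\ge h^+_\rho+c^+-d^+_\rho,\qquad u^-\le h^-_\rho+c^--d^-_\rho\qquad\text{on }\{r\ge\rho\}.
\end{equation}
The maximum principle also gives $c^-\le z-h\le c^+$ on $M$.

Suppose that $c^+-c^->\pi\rho_0+23$ for some $\rho_0>\rmax$. For $\rho\le\rho_0$, let
\[
C'_\rho=C_\rho+\tfrac12(c^++c^--d^+_\rho-d^-_\rho)\,\ee_3 .
\]
Let $K$ be the component of $\RR^3\setminus M$ containing $\{u^-<z<u^+\}$. By \eqref{compare}, $C'_{\rho_0}\subset K$. By Lemma~\ref{ode}, the ends of $C'_\rho$ lie strictly between those of $M$, locally uniformly in $\rho$. As $\rho$ decreases, the strong maximum principle prevents a first contact with $M$. So $C'_\rho\subset K$ for all $\rho\le\rho_0$.

However, the tube $\{r<\rmin\}$ misses $M$ and meets the region above the upper bowl, so it misses $K$. For $\rho<\rmin$ this is a contradiction.
\end{proof}

\begin{theorem}\label{large}
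If $M_j\in\Bb$ and $x(M_j)\to\infty$, then $M_j$ is a translating catenoid for all large $j$.
\end{theorem}

\begin{proof}
Let $p_j\in M_j$ with $r(p_j)\ge\rmax/2$. By (A), a subsequence of $M_j-p_j$ converges smoothly to a translator $M'$ of finite type. Rotate coordinates so that $\ee_r(p_j)\to\ee_2$. Since $h'(r)/r\to-1$, Proposition~\ref{trap} shows that $M'$ lies in a slab normal to $\ee_2$ of width at most
\begin{equation}\label{width}
\pi\limsup_j\,\rmax/r(p_j).
\end{equation}

We claim that $\nu\ne\pm\ee_1$ on $M'$. Otherwise, by (B), the Gauss map is a local diffeomorphism at such a point. Its image then contains a nearby horizontal vector $\mathbf v$ with $\mathbf v\cdot\ee_2>0$. So $\nu(q_j)=\mathbf v$ at points $q_j\in M_j$ within bounded distance of $p_j$, and
\[
q_j\cdot\nu(q_j)=r(p_j)\,(\mathbf v\cdot\ee_2+o(1))>0 .
\]
This contradicts Proposition~\ref{structure}. By (E), $M'$ consists of planes normal to $\ee_2$, $\Delta$-wings, and grim reaper surfaces.

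If $p_j$ is on the waist, then the component of $M'$ through $0$ is a plane, so $(\nu\cdot\ee_\theta)(p_j)\to0$. Parametrize the waist by $\nu=-(\cos\beta,\sin\beta,0)$, and let $\sigma(\beta)=-p\cdot\nu\ge0$. Then $|\sigma'|=|J|$ and $r^2=\sigma^2+\sigma'^2$. We have shown that $|\sigma'|\le\eps_j\sigma$ wherever $r\ge\rmax/2$, with $\eps_j\to0$. Following the waist from a point where $r=\rmax$, we get
\[
r\ge\sigma\ge e^{-2\pi\eps_j}(1+\eps_j^2)^{-1/2}\,\rmax
\]
along the whole waist. Thus $\rmin/\rmax\to1$.

Consequently the first two paragraphs apply to arbitrary points $p_j\in M_j$, and the width \eqref{width} is at most $\pi$. The only $\Delta$-wings or grim reaper surfaces that fit in such a slab are untilted grim reaper surfaces. So $\nu_1\equiv0$ on $M'$. Hence $\sup_{M_j}|\nu\cdot\ee_\theta|\to0$, and Theorem~\ref{rigidity} applies.
\end{proof}

\section{Small Necks and Connected Families}

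\begin{theorem}\label{small}
Suppose that $M_j\in\Bb$, and that either $\ell(M_j)\to0$ or $M_j\to C_R$ for some $R$. Then $M_j$ is a translating catenoid for all large $j$.
\end{theorem}

\begin{proof}
Let $\lambda_j=\ell(M_j)$. Suppose first that $\lambda_j\to0$. By (A), suitable vertical translates of $M_j/\lambda_j$ converge smoothly, along a subsequence, to a symmetric, properly embedded minimal surface. As in the proof of Proposition~\ref{structure}, the limit misses $Z$, and some component contains a curve that winds around $Z$. That component is not a plane. It has genus zero and quadratic area growth, so it is a catenoid (by \cite{LR}; compare \cite[proof of Theorem~7.6]{HMW}). Being symmetric and disjoint from $Z$, it has axis $Z$.

Thus in either case there are compact annuli $\Omega_j\subset M_j$ such that translates of $\Omega_j/\lambda_j$ converge smoothly to a neighborhood of the neck of a surface of revolution. The Gauss curvature is negative on that neck. So $\Omega_j$ contains a closed curve on which $\nu_3=0$, and this curve is the whole waist. In particular, $\rmin\ge c\lambda_j$ for some $c>0$.

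On $\Omega_j$ we have $J=o(\lambda_j)$, and on $\partial\Omega_j$ the function $|\nu_3|$ is bounded away from $0$. Outside $\Omega_j$, the quotient $J/\nu_3$ satisfies the maximum principle, and it tends to $0$ at infinity by Lemma~\ref{decay}. Thus $J=o(\lambda_j)$ uniformly on $M_j$. Hence $\sup|\nu\cdot\ee_\theta|=\sup|J|/r\to0$, and Theorem~\ref{rigidity} applies.
\end{proof}

\begin{theorem}\label{compact}
The set $\Nn$ of surfaces in $\Bb$ that are not translating catenoids is compact.
\end{theorem}

\begin{proof}
Let $M_j\in\Nn$. By Theorem~\ref{large}, $x(M_j)$ is bounded. By Propositions~\ref{neck} and~\ref{structure}, so is $\ell(M_j)$. By Theorem~\ref{small}, $\ell(M_j)$ is bounded away from $0$. So a subsequence converges in $\Bb$, and the limit is in $\Nn$ by Theorem~\ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}]
By Proposition~\ref{neck} and the inequality $\ell\ge4x$, Proposition~\ref{structure} applies to the $M_n$. Together with Proposition~\ref{trap}, it gives Assertion~(1).

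If a subsequential limit is not in $\Nn$, then it is $C_R$. So we may assume that $\Nn$ is nonempty. By Theorem~\ref{compact}, the necksizes of surfaces in $\Nn$ lie in a compact interval $[R_0,R_1]\subset(0,\infty)$. This proves Assertion~(3).

To prove Assertion~(2), let $\delta$ be the metric for convergence of closed sets in \cite[Appendix~C]{HMW}, and let
\[
d(M,M')=\delta(M,M')+|\log x(M)-\log x(M')| .
\]
The translating catenoids form a closed set disjoint from the compact set $\Nn$. Let $2\eta>0$ be the distance between these two sets.

Suppose that a subsequence of the $M_n$ converges to a surface in $\Nn$. Let $\Ff_n$ be the component of $\Aa(b(M_n))$ containing $M_n$. Necksize is a continuous, proper map from $\Aa(b)$ to $(0,\infty)$ \cite[Theorem~1.3]{HMW}, and $\Ff_n$ is closed and noncompact. So $d(\cdot,\Nn)$ is unbounded on $\Ff_n$. By connectedness, for large $n$ there is an $M_n'\in\Ff_n$ with $d(M'_n,\Nn)=\eta$.

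The necksizes of the $M'_n$ stay in a compact subset of $(0,\infty)$. Hence a subsequence converges to some $M'\in\Bb$ with $d(M',\Nn)=\eta$. But then $M'$ is neither in $\Nn$ nor a translating catenoid, which is impossible.
\end{proof}

\section{The Inner Width}

In this section, we remove the finite-type hypothesis from \cite[Theorem~B.10]{HMW}. The new point is the count of critical points below. After that, we follow the original argument.

\begin{theorem}\label{inner}
Every annuloid $M$ has $b(M)\ge\pi/2$.
\end{theorem}

\begin{proof}
Let $\pm T$ be regular values of $x|M$. By the definition of an annuloid, $M\cap\{|x|\le T\}$ is bounded above. Below some height $z_0$, it consists of four disjoint graphs $y=y_i(x,z)$, which tend to $-B,-b,b,B$ as $z\to-\infty$. No vertical plane meets $M$ in a closed curve \cite[Lemma~3.5]{HMW}. So every regular slice $M\cap\{x=t\}$ consists of two arcs.

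Let $\Omega=M\cap\{|x|\le T,\ z\ge z_0\}$. Its components are disks or annuli \cite[Lemma~6.5]{HMW}, so $\chi(\Omega)\ge0$. The local minima of $x|\partial\Omega$ form the two arcs in $\{x=-T\}$. By the Morse--Rad\'o inequality \cite[Theorem~4.3, Remark~4.4]{HMW}, $x|\Omega$ has at most $2-\chi(\Omega)\le2$ critical points. Since $T$ can be arbitrarily large, $x|M$ has at most two critical points. So, for large $t_0$, $M\cap\{x\ge t_0\}$ has two components, each meeting every plane $\{x=t\}$, $t\ge t_0$, in one arc.

Since $M$ is connected and symmetric, $M\cap\{y=0,x>0\}$ has a component $\Gamma$, and $\Gamma$ is not a closed curve. The four graphs miss $\{y=0\}$, because they are disjoint and reflection reverses their order. Hence $x\to\infty$ on both ends of $\Gamma$, and for large $t$ the slice $M\cap\{x=t\}$ meets $\{y=0\}$ at least twice. An arc of the slice that meets $\{y=0\}$ is invariant under the reflection, and meets that plane just once. So both arcs are invariant, and one of them joins the two middle graphs.

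Let $\Sigma$ be the corresponding component of $M\cap\{x\ge t_0\}$. Then $|y|$ is bounded on $\Sigma$, and $\partial\Sigma$ lies in $\{x=t_0\}$ and is bounded above. Also, every limit of $\Sigma+t\ee_3$ as $t\to\infty$ lies in $\{|y|\le b\}$. By \cite[Theorem~B.7]{HMW}, if $b<\pi/2$, then a translator with these properties lies in $\{x=t_0\}$. Since $\Sigma$ does not, $b\ge\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Existence for $b\ge\pi/2$ is \cite[Theorem~1.1]{HMW}, and nonexistence for $b<\pi/2$ is Theorem~\ref{inner}. The family $\Ff(b)$ is connected and contains every necksize, so it lies in a noncompact component of $\Aa(b)$. The convergence follows from Theorem~\ref{limits}(2).
\end{proof}

\end{document}
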